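\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}

\begin{document}

\title{Classification of self-similar Laplacian growth: spiral fingers and the dual curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all Laplacian growth processes in which a bubble remains similar to itself, in the plane and in a wedge of any angle. Neither symmetry nor smoothness is assumed, and the number of fingers may be infinite. In general the bubble rotates as it grows, and its fingers follow logarithmic spirals. A linear first order equation associates with each pattern an explicit Jordan curve, and the conformal map of the pattern is an elementary expression in the Riemann map of this curve and its derivative. We determine which sets of spirals can be swept by air. In the plane every closed set of positive measure occurs if and only if the spirals cross the radii at an angle of at least $60^\circ$. We also show that the interface can have any Hausdorff dimension between $1$ and $2$, and that every star-shaped compact set is a limit of self-similar bubbles.
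\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When air displaces oil in a Hele-Shaw cell and surface tension is neglected, the interface advances with a speed proportional to the density of its harmonic measure. This process is called Laplacian growth (LG); see \cite{GV} for a review. The problem is ill-posed, and many of its solutions break down in finite time. Solutions which keep their shape forever are therefore of special interest.

The simplest of them are ellipses, the only bubbles that eventually fill the plane \cite{How,DF}. Self-similar fingers in a wedge were found in \cite{TRHC,BA,Tu}, and asymmetric ones in \cite{MV}. Abanov, Mineev-Weinstein and Zabrodin \cite{AMZ} showed that a smooth bubble growing by dilatation is an ellipse. They derived the hypergeometric $\mathbb Z_N$-symmetric solutions from the Schwarz function and computed the free energy of the associated Coulomb gas. Later they obtained a linear integral equation for more general flows whose fjords (the oil channels between fingers) have constant opening angles \cite{AMZ2}. In a half-plane variant of the problem, Vasiliev and Zabrodin \cite{VZ} found further solutions and left aside the question of the most general singularities of a self-similar map.

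The self-similar solutions in these works grow by pure dilatation and have finitely many straight fjords. Here we remove these restrictions and classify all bubbles that stay similar to themselves. The results are as follows.
\begin{itemize}
\item Every such bubble evolves as $D(t)=t^{\mu/2}D$, where $\mu=1+i\alpha$ and $\alpha$ is a real number, the \emph{twist}. Its conformal map is
\[
f(w)=g(w)\left(\frac{wg'(w)}{g(w)}\right)^{-\mu/2},
\]
where $g$ is the Riemann map of an explicit Jordan curve. The curve is determined by a linear equation whose source is the set of spirals swept by air. We give necessary and sufficient conditions on these data (Theorem~\ref{th:main}).
\item In the plane, every closed set of spirals of positive measure is swept by exactly one solution if $|\alpha|\ge\sqrt3$. This threshold is sharp (Theorem~\ref{th:all}).
\item We find the exact existence range of the spiral analogs of the fingers of \cite{AMZ} (Theorem~\ref{th:one}). For every $\alpha\neq0$ there are self-similar Jordan domains other than ellipses, while for $\alpha=0$ there are none.
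\item The interface can have any Hausdorff dimension in $[1,2]$ (Theorem~\ref{th:dim}). Every spirallike compact set, in particular every star-shaped one, is a limit of self-similar bubbles (Theorem~\ref{th:dense}).
\end{itemize}
To our knowledge the twisted solutions, the formula for $f$ in this generality, and the treatment of infinitely many fingers are new. For $\alpha=0$ and finitely many fjords we obtain another description of flows of the kind considered in \cite{AMZ,AMZ2}.

Several of our tools are known. Integrating the pressure in time is a standard device \cite{EJ,EE}, which also underlies the Coulomb gas picture \cite{HM}. It was combined with conformal mapping to find similarity solutions in \cite{HK}. Our curve is a relative of the indicator diagram of an entire function \cite{Mae}, and growth along spirals was studied in that theory in \cite{Bal}. The reduction of the Laplacian along logarithmic spirals is also used for the Euler equations \cite{JS}.

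The plan is the following. Section~\ref{sec:spiral} collects facts about spirallike domains. Section~\ref{sec:LG} formulates LG for non-smooth bubbles and reduces self-similarity to a single condition. In Section~\ref{sec:dual} we pass from a solution to its dual curve, and in Section~\ref{sec:back} we reverse this step and complete the classification. Section~\ref{sec:exist} deals with existence, Section~\ref{sec:gas} with the Coulomb gas, and Section~\ref{sec:special} with special and limiting cases. The range of the fjord width is derived in the Appendix.

\section{Spirallike domains}\label{sec:spiral}

To treat all geometries at once, we work on a flat cone $X$ of total angle $L>0$ with vertex $0$, so that $\arg z$ is taken modulo $L$. The plane is the case $L=2\pi$, and $\mathbb Z_N$-symmetric flows correspond to $L=2\pi/N$. Flows in a wedge of angle $\Theta$ with impermeable walls are the mirror-symmetric flows for $L=2\Theta$. The variable $z^{2\pi/L}$ identifies $X$ conformally with the plane, and classical theorems are applied in this variable.

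Fix $\mu=1+i\alpha$ and introduce spiral coordinates
\[
z=\rho^{\mu}e^{i\varphi},\qquad \rho=|z|,\qquad \varphi=\arg z-\alpha\log\rho=\Im(\bar\mu\log z).
\]
The area element is $d\sigma=\rho\,d\rho\,d\varphi$. The similarity $z\mapsto\lambda^\mu z$, $\lambda>0$, multiplies $\rho$ by $\lambda$ and preserves $\varphi$. A compact set with more than one point is \emph{spirallike} if these maps send it into itself for $\lambda\le1$. It then has the form $\{\rho\le R(\varphi)\}$ with an upper semicontinuous $R\ge0$. For $\alpha=0$ this means star-shaped. Functions and sets on the circle $\varphi \bmod L$ are identified with their periodic extensions.

We write conformal maps of the domain $|w|>1$ in $X$ as
\[
f(w)=e^{F(x)},\qquad w=e^x,\qquad x=s+iy,\quad s>0 .
\]
Let $\mathcal S$ be the class of analytic functions $F$ such that $F(x)-x$ has period $iL$ and tends to a real constant $\log r$ as $s\to\infty$. We need three facts.

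(a) For $F\in\mathcal S$, the function $e^F$ maps $|w|>1$ conformally onto the complement of a spirallike set if and only if $\Re(F'/\mu)>0$. This is \v Spa\v cek's criterion \cite[\S2.7]{Duren}. The number $r$ is the conformal radius of the set.

(b) In this case the Herglotz formula for $\bar\mu F'$ gives, after integration,
\begin{equation}\label{eq:herglotz}
F(x)=x+\log r+\frac1{\pi\bar\mu}\int_0^L\log\bigl(1-e^{-2\pi(x-iy')/L}\bigr)\,d\Phi(y'),
\end{equation}
where $\Phi$ is nondecreasing and $\Phi(y+L)=\Phi(y)+L$ (see also \cite{KS}). The function $\Im(\bar\mu F)+\alpha s-y$ is bounded. We normalize $\Phi$ so that this function is the Poisson integral of $\Phi(y)-y$.

(c) Suppose that $\Phi$ is strictly increasing. Let $y(\varphi)$ be its continuous nondecreasing inverse, which is constant across the jumps of $\Phi$. Then for every $\varphi$ the radial limit of $f$ at $e^{iy(\varphi)}$ is $R(\varphi)^\mu e^{i\varphi}$, and
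\begin{equation}\label{eq:Rpos}
R(\varphi)>0\quad\Longleftrightarrow\quad\int_{-1}^1\log|y(\varphi+\delta)-y(\varphi)|\,d\delta>-\infty .
\end{equation}

To prove (c), consider the spiral $\rho>R(\varphi)$ with $\varphi$ fixed. It lies in the image of $f$ and ends at the boundary point $R(\varphi)^\mu e^{i\varphi}$. By the theorems of Koebe and Lindel\"of \cite[Ch.~2]{Pom}, its preimage ends at a point $x=iy_0$ at which $f$ has this radial limit. Along the preimage $\Im(\bar\mu F)=\varphi$, and by (b) all limit values of this function at $iy_0$ lie in $[\Phi(y_0-),\Phi(y_0+)]$. Hence $y_0=y(\varphi)$. Now take the real part of (\ref{eq:herglotz}) and let $s\to0$. The imaginary part of the logarithm is bounded, so $R(\varphi)>0$ exactly when $\log|y'-y_0|$ is locally integrable with respect to $d\Phi(y')$. Since $d\Phi$ is the image of $d\varphi$ under $y(\cdot)$, this is (\ref{eq:Rpos}).

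\section{Laplacian growth and self-similarity}\label{sec:LG}

\subsection{Darcy's law}

By a \emph{bubble} we mean a compact connected set $D\subset X$ with connected complement $\Omega$, such that every neighborhood of a point of $D$ meets $D$ in positive area. Let $G$ be the Green function of $\Omega$, extended by zero to $D$, and let $\omega$ be the harmonic measure seen from infinity. Then $G$ is continuous, $G=\log|z|-\log r+o(1)$ at infinity, and $\Delta G=L\omega$. The measure $\omega$ has no atoms and its support is $\p D$.

We choose units in which the normal velocity is $\frac12\p_nG$. An LG process is an increasing family of bubbles $D(t)$ of area $Lt/2$, defined on an open time interval, such that
\begin{equation}\label{eq:darcy}
\int_{D(t)\setminus D(t')}\psi\,d\sigma=\frac L2\int_{t'}^{t}d\tau\int\psi\,d\omega_\tau
\end{equation}
for all $t'<t$ and all continuous $\psi$. For smooth interfaces this is the usual Darcy law.

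\subsection{Reduction to dilatation with rotation}

Suppose that all the bubbles $D(t)$ are similar to one another. Reflections are allowed, and for $L\ne2\pi$ a similarity fixes the vertex. Fix $t_0$ and put $D_0=D(t_0)$. The similarities preserving $D_0$ form a compact group.

If this group is infinite, $D_0$ is invariant under all rotations about a point, and so it is a disk. In the plane, (\ref{eq:darcy}) with $\psi=z$ shows that the center $z_0(t)$ obeys $\frac{d}{dt}(tz_0)=z_0$. Thus the disks are concentric, as they are on any other cone.

Let the group be finite. For an infinitesimal similarity $Y$, the derivative of $\int_{\exp(\epsilon Y)D_0}\psi\,d\sigma$ at $\epsilon=0$ is
\[
\ell_Y(\psi)=\int_{D_0}\operatorname{div}(\psi Y)\,d\sigma .
\]
If $\ell_Y$ vanishes for all smooth $\psi$, the derivative vanishes at every $\epsilon$. Then $\exp(\epsilon Y)$ preserves $D_0$, and so $Y=0$. Thus $Y\mapsto\ell_Y$ is injective. It follows that for suitable $\psi_j$ the integrals $\int_{aD_0}\psi_j\,d\sigma$ are local coordinates for the similarities $a$ near the identity.

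Write $D(t)=a_tD_0$. As $t\to t_0$, the maps $a_t$ stay in a compact set. Their limit points preserve $D_0$, because the symmetric difference of $D(t)$ and $D_0$ has small area. After composing with symmetries of $D_0$, we may assume that $a_t$ tends to the identity. By (\ref{eq:darcy}) the coordinates of $a_t$ are continuous near $t_0$. Hence $\omega_t$ is weakly continuous, and (\ref{eq:darcy}) then shows that $a_t$ is $C^1$.

Differentiating (\ref{eq:darcy}), we see that $Y_t=t\dot a_ta_t^{-1}$ is the unique infinitesimal similarity such that the mean of $\operatorname{div}(\psi Y_t)$ over $D(t)$ equals $\int\psi\,d\omega_t$ for all $\psi$. This characterization is covariant under similarities. Therefore $ta_t^{-1}\dot a_t$ is a constant $Y$, so that $a_t=\exp(Y\log(t/t_0))$ and $Y_t=Y$. The field $Y_t$ is thus locally constant, hence constant. Taking $\psi=1$ gives $\operatorname{div}Y=1$, that is, $Y=\frac\mu2(z-z_0)$ with $\Re\mu=1$.

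In both cases, after placing the origin at $z_0$,
\begin{equation}\label{eq:ss}
D(t)=t^{\mu/2}D .
\end{equation}
The twist is unique unless $D$ is a disk. In particular, mirror-symmetric solutions have $\alpha=0$.

\subsection{The law of areas}

The family (\ref{eq:ss}) increases exactly when $D$ is spirallike, $D=\{\rho\le R(\varphi)\}$. In that case the substitution $\rho=\sqrt\tau R(\varphi)$ gives
\begin{equation}\label{eq:sweep}
\int_{D(t)\setminus D(t')}\psi\,d\sigma=\frac12\int_{t'}^td\tau\int_0^L\psi(\tau^{\mu/2}R^\mu e^{i\varphi})\,R^2\,d\varphi .
\end{equation}
Hence Darcy's law is equivalent to
\begin{equation}\label{eq:kepler}
\int\psi\,d\omega=\frac1L\int_0^L\psi(R^\mu e^{i\varphi})\,R^2\,d\varphi\qquad\text{for all continuous }\psi ,
\end{equation}
and it then holds for all $t>0$. In words, the harmonic measure of a piece of the interface is proportional to the area of the spiral sector under it. For a smooth interface (\ref{eq:kepler}) reads $\Re(\bar\mu\bar f\,wf')=1$, which at $\alpha=0$ is the Wronskian relation of \cite{AMZ}.

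A spirallike set obeying (\ref{eq:kepler}) will be called a \emph{pattern}. It is automatically a bubble of area $L/2$. Indeed, if $\psi\ge0$ vanishes almost everywhere on $D$, then (\ref{eq:sweep}) and continuity in $\tau$ give $\int\psi\,d\omega=0$. So $\p D$ lies in the support of the area measure of $D$.

The set
\[
E=\{\varphi:\ R(\varphi)>0\}
\]
is the \emph{shadow} of the pattern. It labels the spirals which are eventually swept by air. A \emph{fjord} is a maximal open arc that meets $E$ in measure zero.

\section{From a pattern to its dual curve}\label{sec:dual}

\subsection{The potential}

Let $D$ be a pattern, and put
\[
V(z,t)=2\int_0^tG(\tau^{-\mu/2}z)\,d\tau .
\]
This function is continuous and nonnegative, increases with $t$, and vanishes at $z=0$. By (\ref{eq:darcy}) and a change of variable,
\begin{equation}\label{eq:V}
\Delta V=4\cdot\one_{D(t)},\qquad V(\lambda^\mu z,\lambda^2t)=\lambda^2V(z,t).
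\end{equation}
The function $\rho^2-V$ is subharmonic and vanishes at the vertex, so the mean of $V$ over the circle of radius $\rho$ is at most $\rho^2$. Since $V$ is itself subharmonic and nonnegative, the Poisson formula gives $V\le C\rho^2$ with $C$ independent of $t$.

Therefore $Q=\lim_{t\to\infty}V$ is finite. By (\ref{eq:V}),
\[
Q=\rho^2q(\varphi),\qquad \Delta Q=4\cdot\one_E(\varphi).
\]
Both $Q$ and $V$ have bounded Laplacians and so are $C^1$ off the vertex. Also $q>0$, since $Q\ge V(\cdot,1)>0$ for large $\rho$.

In spiral coordinates $\rho^2\Delta=(\rho\p_\rho-\alpha\p_\varphi)^2+\p_\varphi^2$ and $z\p_z=\frac12(\rho\p_\rho-i\bar\mu\p_\varphi)$. Thus
\begin{equation}\label{eq:q}
\tfrac14|\mu|^2q''-\alpha q'+q=\one_E ,
\end{equation}
and $z\p_zQ=\rho^2p(\varphi)$ with $p=q-\frac{i\bar\mu}2q'$. Conversely, $q=\Re(\mu p)$ and $q'=-2\Im p$. In terms of $p$ we obtain
\begin{equation}\label{eq:p}
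p+\frac{i\mu}{2}\,p'=\one_E\quad\text{a.e.},\qquad \Re(\mu p)>0\quad\text{everywhere}.
\end{equation}
A measurable set $E$ together with a periodic Lipschitz solution $p$ of (\ref{eq:p}) will be called a \emph{positive pair}. Sets differing by a null set are identified. Integration over a period gives $|E|=\int q\,d\varphi>0$.

\subsection{The dual curve}

The half-plane $\Re(\mu\zeta)>0$ misses the negative axis, and on it we always use the principal logarithm. To any positive pair we attach the \emph{dual curve}
\begin{equation}\label{eq:gamma}
\gamma(\varphi)=e^{i\varphi}\,p(\varphi)^{-\mu/2}.
\end{equation}
Equation (\ref{eq:p}) gives
\begin{equation}\label{eq:dgamma}
d\log\gamma=\frac{i\,\one_E}{p}\,d\varphi,\qquad
d\,\Im(\bar\mu\log\gamma)=\frac{q}{|p|^2}\,\one_E\,d\varphi .
\end{equation}
Let $m$ be the parameter defined by $dm=\one_E\,d\varphi$. By (\ref{eq:dgamma}), $\log\gamma$ is a bi-Lipschitz function of $m$, and the spiral coordinate of $\gamma$ increases at a rate bounded below. Moreover, $\log\gamma$ increases by $iL$ over a period. So $\gamma$ is a Lipschitz graph in spiral coordinates. It is a Jordan curve bounding a spirallike neighborhood of the vertex. Each fjord collapses to one point of $\gamma$.

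\subsection{The conformal map}

Return to the pattern $D$, with conformal map $f=e^F$, and put $P=z\p_zV(z,1)$. This function is analytic in $\Omega$ and continuous off the vertex. The bounds on $V$ and $\Delta V$ and the interior gradient estimate give $|P|\le C\rho^2$, so $P$ extends continuously by $P(0)=0$. Since $V(z,1)-2\log|z|$ is bounded and harmonic near infinity, $P(\infty)=1$.

The function $Q-V(\cdot,1)=2\int_1^\infty G(\tau^{-\mu/2}z)\,d\tau$ is nonnegative and vanishes on $D$. Its gradient therefore vanishes on $D\setminus\{0\}$, and
\begin{equation}\label{eq:Pb}
P=\rho^2p(\varphi)\qquad\text{on }D .
\end{equation}
The values (\ref{eq:Pb}) lie in a closed convex sector $|\arg(\mu\zeta)|\le b\pi/2$ with $0<b<1$. By the maximum principle $P$ takes values in this sector throughout $\Omega$, and $\Re(\mu P)>0$ there.

Now differentiate the identity $V(z,t)=tV(t^{-\mu/2}z,1)$ at $t=1$. This gives $2G=V-\Re(\mu P)$ in $\Omega$. Applying $z\p_z$, we find
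\begin{equation}\label{eq:PW}
P-\frac\mu2\,z\frac{dP}{dz}=\frac zw\,\frac{dw}{dz}=\frac1{F'} .
\end{equation}
Regard $P$ as a function of $x$ and define $H=F-\frac\mu2\log P\in\mathcal S$. Then (\ref{eq:PW}) says that
\begin{equation}\label{eq:HP}
H'=1/P .
\end{equation}
In particular $\Re(H'/\mu)>0$, so $g=e^H$ is univalent by (a).

The periodic function $(H'/\mu)^{1/b}$ has nonnegative real part and is therefore $O(1/s)$ as $s\to0$. Hence $H'=O(s^{-b})$, and $g$ extends continuously to $|w|=1$. At almost every point of this circle $f$ has a radial limit $\rho^\mu e^{i\varphi}\ne0$ in $\p D$. There, by (\ref{eq:Pb}),
\[
g=fP^{-\mu/2}=\gamma(\varphi).
\]
By continuity the whole boundary of the image of $g$ lies on $\gamma$. The image contains a neighborhood of infinity and omits the vertex, so it is the exterior of $\gamma$.

Thus $g$ is the Riemann map of the dual curve. From (\ref{eq:HP}) we get $F=H-\frac\mu2\log H'$, or
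\begin{equation}\label{eq:main}
\boxed{\;f(w)=g(w)\left(\frac{wg'(w)}{g(w)}\right)^{-\mu/2}.\;}
\end{equation}

\section{From the dual curve to a pattern}\label{sec:back}

\subsection{Univalence}

Now let $(E,p)$ be an arbitrary positive pair. Let $g=e^H$, $H\in\mathcal S$, be the conformal map onto the exterior of its dual curve. By (a), $P=1/H'$ satisfies $\Re(\mu P)>0$. We can therefore define $F=H+\frac\mu2\log P\in\mathcal S$, which is (\ref{eq:main}).

The curve $\gamma$ is a rectifiable quasicircle. For such curves the boundary correspondence and its inverse are H\"older continuous and absolutely continuous. Moreover, $\frac{d}{dy}H(iy)=iH'(iy)\ne0$ almost everywhere, where $H'(iy)$ is the radial limit \cite[Chs.~5,~6]{Pom}.

Define $y(\varphi)$ by $H(iy(\varphi))=\log\gamma(\varphi)$. It is an increasing function of $m$, absolutely continuous together with its inverse. Hence $y(\varphi)$ is absolutely continuous, with $y'>0$ a.e.\ on $E$ and $y'=0$ a.e.\ off $E$. It maps subsets of full measure in $E$ onto sets of full measure.

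Differentiating the definition of $y(\varphi)$ and using (\ref{eq:dgamma}), we obtain, for almost all $\varphi\in E$,
\begin{equation}\label{eq:bv}
P(iy(\varphi))=p(\varphi)\,y'(\varphi),\qquad F(iy(\varphi))=i\varphi+\frac\mu2\log y'(\varphi).
\end{equation}
Consider the periodic harmonic function
\[
\Im(\bar\mu F)+\alpha s-y=\bigl[\Im(\bar\mu H)+\alpha s-y\bigr]+\tfrac12|\mu|^2\arg P .
\]
It is bounded, by (b) applied to $H$. By (\ref{eq:bv}) its boundary values are a.e.\ equal to $\Phi(y)-y$, where $\Phi$ is the strictly increasing inverse of $y(\varphi)$. So it is the Poisson integral of $\Phi(y)-y$. Differentiation in $y$ shows that $\Re(\bar\mu F')$ is the Poisson integral of the positive measure $d\Phi$.

By (a), $f=e^F$ is a conformal map onto the complement of a spirallike set $D=\{\rho\le R(\varphi)\}$. By (c) and (\ref{eq:bv}),
\begin{equation}\label{eq:R}
R(\varphi)^2=y'(\varphi)\qquad\text{a.e. on }E .
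\end{equation}
The harmonic measure of $D$ is the image of $dy/L$ under $f$. Changing the variable to $\varphi$, we find
\begin{equation}\label{eq:keplerE}
\int\psi\,d\omega=\frac1L\int_E\psi(R^\mu e^{i\varphi})\,R^2\,d\varphi .
\end{equation}
This is the law of areas (\ref{eq:kepler}) if and only if $R=0$ almost everywhere off $E$.

\subsection{Saturated sets}

Let $m(\varphi,\delta)$ be the measure of the part of $E$ between $\varphi$ and $\varphi+\delta$. By the H\"older property there are $C,\epsilon>0$ such that
\[
C^{-1}m(\varphi,\delta)^{1/\epsilon}\le|y(\varphi+\delta)-y(\varphi)|\le C\,m(\varphi,\delta)^{\epsilon},\qquad|\delta|\le1 .
\]
Hence (\ref{eq:Rpos}) shows that $\{R>0\}$ is exactly the set
\begin{equation}\label{eq:Estar}
E^*=\Bigl\{\varphi:\ \int_{-1}^1\log m(\varphi,\delta)\,d\delta>-\infty\Bigr\}.
\end{equation}
It contains all density points of $E$. We call $E$ \emph{saturated} if $E^*\setminus E$ has measure zero. Thus the set $D$ constructed above is a pattern if and only if $E$ is saturated.

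Every closed set is saturated, since $m(\varphi,\delta)=0$ for $\varphi\notin E$ and small $\delta$. The complement of the Smith--Volterra--Cantor set is not saturated: it has $m(\varphi,\delta)\ge c\,\delta^2$ everywhere, so $E^*$ is the whole circle.

There are also dense saturated sets of arbitrarily small measure. Let $E$ be the union of arcs of lengths $\epsilon e^{-n^3}$ centered at the points of a dense sequence. By the Borel--Cantelli lemma, almost every $\varphi\notin E$ is at distance at least $c(\varphi)n^{-2}$ from the $n$th arc for all $n$. Then $m(\varphi,\delta)\le Ce^{-n^3}$ for $|\delta|<c(\varphi)n^{-2}$, and the integral in (\ref{eq:Estar}) diverges.

\subsection{The classification}

By Section~\ref{sec:dual}, every pattern is produced by this construction from its own pair, and that pair must then be saturated. It remains to check that different pairs give different patterns.

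The pattern determines $E$ up to a null set. Next, (\ref{eq:main}) means that $e^{-2F/\mu}=e^{-2H/\mu}H'$. Since $\Re(1/\mu)>0$, integration along a horizontal ray gives
\[
e^{-2H(x)/\mu}=\frac2\mu\int_0^\infty e^{-2F(x+s)/\mu}\,ds .
\]
So the pattern determines $P=1/H'$. By (\ref{eq:bv}) and (\ref{eq:R}) it determines $p=P/R^2$ a.e.\ on $E$, and then everywhere by (\ref{eq:p}). We have proved the main result.

\begin{theorem}\label{th:main}
Every LG process whose bubbles are all similar has the form $t^{\mu/2}D$, $\mu=1+i\alpha$, after a choice of origin. For each $L$ and $\alpha$, the patterns $D$ are in one-to-one correspondence with the periodic solutions $(E,p)$ of (\ref{eq:p}) in which $E$ is saturated. The pattern has shadow $E^*$. Its conformal map is (\ref{eq:main}), where $g$ maps $|w|>1$ onto the exterior of the curve (\ref{eq:gamma}). The pattern and the curve have the same conformal radius.
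\end{theorem}

Equation (\ref{eq:R}) says that $R^2d\varphi/L$ is the equilibrium charge on $\gamma$. So the shape is also determined by a \emph{linear} integral equation for $R^2\ge0$. In the plane it reads
\[
\frac1{2\pi}\int_E\log|\gamma(\varphi)-\gamma(\varphi')|\,R(\varphi')^2\,d\varphi'=\log r,\qquad\frac1{2\pi}\int_ER^2\,d\varphi=1 .
\]

If $E$ contains an open arc, the corresponding part of $\gamma$ is analytic. By reflection, $H$ continues analytically across its preimage with $H'\ne0$. Hence $R$ is positive and analytic on the arc. At the ends of a fjord $R$ vanishes by (\ref{eq:Estar}), and it is continuous there by upper semicontinuity. A pattern with finitely many fjords thus consists of analytic fingers joined at the vertex.

\section{Existence of patterns with a given shadow}\label{sec:exist}

\subsection{The threshold}

Put
\[
\nu=\frac2{1+\alpha^2},\qquad k=\frac{2i}\mu=\nu(\alpha+i),
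\]
so that the equation in (\ref{eq:p}) becomes $p'=k(p-\one_E)$. On a fjord, $q$ is $e^{\alpha\nu\varphi}$ times a sinusoid of frequency $\nu$. Since $q$ is positive on the closed fjord, the width $\theta$ of any fjord satisfies
\begin{equation}\label{eq:width}
\theta<\frac\pi\nu=\frac\pi2(1+\alpha^2).
\end{equation}

The case $e^{kL}=1$, which we call resonant, occurs only for $\alpha=0$ and $L\in\pi\mathbb Z$. A periodic solution then exists if and only if
\begin{equation}\label{eq:closing}
\int_Ee^{-2i\varphi}\,d\varphi=0,
\end{equation}
and it is unique up to a multiple of $e^{2i\varphi}$. In all other cases there is exactly one periodic solution,
\begin{equation}\label{eq:pE}
p(\varphi)=\frac{k}{1-e^{-kL}}\int_0^Le^{-k\eta}\,\one_E(\varphi+\eta)\,d\eta .
\end{equation}
Multiplying by $\mu$ and taking the real part, we get $q(\varphi)=\int_0^LK(\eta)\one_E(\varphi+\eta)\,d\eta$, where
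\begin{equation}\label{eq:K}
K(\eta)=\frac{2e^{-\alpha\nu\eta}}{|1-e^{-kL}|^2}\Bigl[\sin\nu\eta+e^{-\alpha\nu L}\sin\nu(L-\eta)\Bigr].
\end{equation}
A saturated set is therefore a shadow, up to a null set, exactly when this explicit integral is positive for all $\varphi$.

If $\nu L\le\pi$, the case is not resonant and $K>0$ on $(0,L)$. If $\nu L>\pi$, the complement of a short arc violates (\ref{eq:width}). This proves the following.

\begin{theorem}\label{th:all}
If $L\le\frac\pi2(1+\alpha^2)$, every saturated set of positive measure, in particular every closed one, is up to a null set the shadow of exactly one pattern with twist $\alpha$. If $L>\frac\pi2(1+\alpha^2)$, no sufficiently short arc is a shadow.
\end{theorem}

For $\mathbb Z_N$-symmetric patterns the condition is $N(1+\alpha^2)\ge4$. Without twist, this explains why the behavior of the fingers in \cite{AMZ} changes at the right-angled wedge. In the plane with no symmetry the condition is $|\alpha|\ge\sqrt3$, which means that the spirals cross the radii at an angle of at least $60^\circ$.

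\subsection{Symmetric spiral fingers}

Let $E=[0,L-\theta]$, so that there is one finger and one fjord of width $\theta$. In the resonant case (\ref{eq:closing}) requires $\sin\theta=0$, which contradicts (\ref{eq:width}). Otherwise (\ref{eq:pE}) gives, on $E$,
\begin{equation}\label{eq:c}
p=1-c\,e^{k\varphi},\qquad \gamma=\bigl(e^{-k\varphi}-c\bigr)^{-\mu/2},\qquad c=\frac{e^{k\theta}-1}{e^{kL}-1},
\end{equation}
with the branch fixed by (\ref{eq:gamma}). The positivity of $q$ is analyzed in the Appendix, with this result.

\begin{theorem}\label{th:one}
Let $e^{kL}\ne1$. Let $\theta_*$ be the least $\theta\in(0,L]$ for which
\begin{equation}\label{eq:thetastar}
(e^{k\theta}-1)\,e^{k\varphi}=e^{kL}-1\quad\text{for some }\varphi\in[0,L-\theta].
\end{equation}
A pattern with one finger and one fjord of width $\theta$ exists if and only if $0<\theta<\theta_*$. It is unique up to rotation and is given by (\ref{eq:main}) and (\ref{eq:c}).
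\end{theorem}

For $L=2\pi/N$ these are $N$-armed spirals in the plane. They exist for every $\alpha\ne0$ and every $N\ge1$, whereas the untwisted ones require $N\ge3$. Since $\rho^2e^{k\varphi}=z^{2/\mu}$, equation (\ref{eq:Pb}) shows that the Schwarz function of an arm is
\[
S(z)=\frac{P(z)}z+c\,z^{\bar\mu/\mu}.
\]
A complex power thus replaces the linear term on which the method of \cite{AMZ} rests.

For $N=1$ the interface is a Jordan curve, analytic except at the origin. For $\alpha=0$ the only Jordan domains among planar patterns are ellipses. Indeed, for a Jordan domain $D\setminus\{0\}$ is connected, so the shadow is an arc or the circle. An arc of less than full measure was excluded above, and full measure gives ellipses (Section~\ref{sec:untwisted}).

\section{The Coulomb gas and its free energy}\label{sec:gas}

Let $L=2\pi$, and let $dn_t=\one_{D(t)}\,d\sigma/\pi$, a measure of mass $t$. The Green function of the exterior of $D(\tau)$ is $\int\log|z-z'|\,d\omega_\tau(z')-\log(r\sqrt\tau)$. Integrating in $\tau$ and using (\ref{eq:darcy}), we obtain
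\[
V(z,t)=2\int\log|z-z'|\,dn_t(z')-t\log(tr^2)+t .
\]
We know that $V(\cdot,t)\le Q$, with equality on $D(t)$. These are the Frostman conditions \cite[Ch.~I]{ST}. They show that $n_t$ maximizes
\[
\iint\log|z-z'|\,dn\,dn-\int Q\,dn
\]
among positive measures of mass $t$. So $D(t)$ is the droplet of the Coulomb gas in the field $Q=\rho^2q(\varphi)$. The maximum is the free energy $\mathcal F(t)$ in the normalization of \cite{AMZ}.

By (\ref{eq:kepler}), (\ref{eq:Pb}) and the mean value property of $P$,
\[
\int Q\,dn_t=\frac{t^2}{4\pi}\int qR^4\,d\varphi=\frac{t^2}2\Re\Bigl(\mu\int P\,d\omega\Bigr)=\frac{t^2}2\Re\bigl(\mu P(\infty)\bigr)=\frac{t^2}2 .
\]
Using $V=Q$ on $D(t)$ once more, we find
\[
\mathcal F(t)=\frac{t^2}2\log\frac tA-\frac34t^2,\qquad A=r^{-2}=(\operatorname{cap}\gamma)^{-2}.
\]
The formula found in \cite{AMZ} for symmetric fingers therefore holds for every pattern, with $A$ given by the logarithmic capacity of the dual curve.

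\section{Special and limiting cases}\label{sec:special}

\subsection{Ellipses and untwisted fingers}\label{sec:untwisted}

If $E$ is the whole circle and the case is not resonant, then $p=1$ and $D$ is a disk. In the plane with $\alpha=0$ we have $p=1-ce^{2i\varphi}$, $|c|<1$. The curve $\gamma^{-2}=e^{-2i\varphi}-c$ is a circle, and (\ref{eq:main}) gives the ellipse
\[
f(w)=\frac{w+\bar c/w}{\sqrt{1-|c|^2}} .
\]
So a planar pattern which contains the origin in its interior is an ellipse, with no smoothness assumption.

For $\alpha=0$ and finitely many fjords, put $h=e^{-2H}$. It maps onto a polygon, possibly many-sheeted, bounded by arcs of unit circles. A fjord of width $\pi\beta$ gives a corner of angle $\pi(1-2\beta)$. Formula (\ref{eq:main}) becomes $f=(-h'/2)^{-1/2}$, so that $f_{xx}+\frac12\{h,x\}f=0$, where $\{h,x\}$ is the Schwarzian derivative.

Suppose there is one fjord per period, placed at $x=0$. By reflection, $\{h,x\}$ is periodic and meromorphic. It has one pole per period, with leading term $2\beta(1-\beta)/x^2$, and it tends to $-2$ at both ends of the strip. This determines it, and
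\[
f_{xx}+\frac{\pi^2}{L^2}\,\frac{\beta(1-\beta)}{\sinh^2(\pi x/L)}\,f=f .
\]
We recover the Schr\"odinger equation of \cite{Tu,AMZ}. For $L=\pi/2$ the polygon is a lens with vertices at distance $\cos\pi\beta$ from its center. Its conformal radius is $A=(1-2\beta)\cos\pi\beta$, in agreement with \cite{AMZ}.

\subsection{Fractal interfaces}

Take $L=\pi/2$, so that Theorem~\ref{th:all} applies for every $\alpha$. Given $d\in[1,2]$, choose a Cantor set $\mathcal C$ on the circle with measure zero and Hausdorff dimension $d-1$. Let $E$ be the circle with the open middle third of each complementary arc of $\mathcal C$ removed. This set is closed, so it defines a pattern.

For $\varphi\in\mathcal C$ we have $m(\varphi,\delta)\ge|\delta|/2$, and hence $R(\varphi)>0$. Fjords accumulate at each such $\varphi$, so the whole segment $\rho\le R(\varphi)$ belongs to $\p D$. The rest of $\p D$ consists of countably many analytic arcs.

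For any set $\mathcal C'$, the product of $\mathcal C'$ with an interval has dimension $\dim\mathcal C'+1$ \cite[Ch.~7]{Fal}. We apply this to $\mathcal C$ for the upper bound, and to the sets $\mathcal C\cap\{R\ge1/n\}$ for the lower bound. Lifting the pattern to the plane, we obtain:

\begin{theorem}\label{th:dim}
For every $\alpha$ and every $d\in[1,2]$ there is a pattern in the plane whose interface has Hausdorff dimension $d$.
\end{theorem}

The fractal part of this interface carries no harmonic measure, so these patterns should not be taken as models of diffusion-limited aggregation.

\subsection{The limit of many fingers}

Finally, we let the number of fingers tend to infinity and ask which outlines can appear. Let $B$ be any spirallike compact set, with map $e^{F_0}$. The sets with maps $F(x)=F_0(x+\epsilon)$ decrease to $B$ as $\epsilon\to0$, so it is enough to approximate them. We may thus assume that $F$ is analytic, with $\Re(F'/\mu)>0$, up to and across $s=0$. The functions $R(\varphi)$ and $y'(\varphi)$ of $B$ are then positive and analytic. After a similarity $z\mapsto\lambda^\mu z$ we may also assume that
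\[
u(\varphi)=y'(\varphi)/R(\varphi)^2<1 .
\]

Regard $W=1/F'$ as a function of $z$, and put
\[
P(z)=2\int_0^\infty e^{-2\tau}\,W(e^{\mu\tau}z)\,d\tau .
\]
Then $P(\infty)=1$, and $\Re(\mu P)>0$ up to the boundary. Integration by parts gives (\ref{eq:PW}). Hence $H=F-\frac\mu2\log P$ obeys (\ref{eq:HP}), and $e^H$ maps $|w|>1$ conformally onto the exterior of an analytic Jordan curve $\gamma$.

On $\p B$ put $p=P/R^2$. Then $H(iy(\varphi))=i\varphi-\frac\mu2\log p$, so $\gamma$ has the form (\ref{eq:gamma}). Differentiating in $\varphi$, we get
\[
p+\frac{i\mu}2\,p'=u,\qquad\Re(\mu p)>0 .
\]
This is (\ref{eq:p}) with $\one_E$ replaced by a density $0<u<1$. We now approximate $u$ by indicator functions.

Divide the circle into $n$ equal arcs $J$, choose a closed subarc $I$ in each, and let $E_n$ be their union. In the non-resonant case take $|I|=\int_Ju\,d\varphi$. In the resonant case take $I$ such that
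\[
\int_Ie^{-2i\varphi}\,d\varphi=\int_Ju\,e^{-2i\varphi}\,d\varphi=:\xi\,e^{-2i\varphi_0},\qquad \xi>0,\quad\varphi_0\in J .
\]
Such a subarc exists when $|J|<\pi/2$. Indeed, let $\delta>0$ be the distance from $\varphi_0$ to the nearer end of $J$, say the left one. The function $\sin2(\varphi_0+\delta-\varphi)$ is nonnegative on $[\varphi_0-\delta,\varphi_0+\delta]$ and nonpositive on the rest of $J$. Integrating it against $u$ gives $\xi\sin2\delta\le\sin^22\delta$. So the arc centered at $\varphi_0$ with $\sin|I|=\xi$ lies in $J$. With this choice $E_n$ satisfies (\ref{eq:closing}), because $\int u\,e^{-2i\varphi}d\varphi=0$ by the periodicity of $p$. Also $|I|=\int_Ju\,d\varphi+O(n^{-2})$.

In both cases $\one_{E_n}\to u$ weakly. The periodic solutions $p_n$ for $E_n$, normalized by $p_n(0)=p(0)$ in the resonant case, therefore converge uniformly to $p$. For large $n$ the pairs $(E_n,p_n)$ are positive and define patterns $D_n$.

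Their dual curves converge uniformly to $\gamma$. By the Carath\'eodory kernel theorem \cite[\S1.4]{Pom}, $H_n\to H$ locally uniformly, and so $F_n\to F$ by (\ref{eq:main}). The same theorem now shows that $D_n$ eventually lies in any neighborhood of $B$, and that every point of $\p B$ is a limit of points of $D_n$. Since all these sets are spirallike, the same holds for every point of $B$. Undoing the similarity amounts to a choice of time, and we arrive at the last result.

\begin{theorem}\label{th:dense}
For every $L$ and $\alpha$, each spirallike compact set is a limit, in the Hausdorff metric, of self-similar bubbles with twist $\alpha$ and finitely many fingers.
\end{theorem}

Thus, although a smooth self-similar bubble must be an ellipse, the outline of a fingered one is subject to no restriction beyond being spirallike.

\appendix

\section{Range of the fjord width}

Here we prove Theorem~\ref{th:one}. The value $\theta=L$ satisfies (\ref{eq:thetastar}) with $\varphi=0$, and small values do not. So $\theta_*$ is well defined and positive. By (\ref{eq:c}), condition (\ref{eq:thetastar}) says that $p$ vanishes somewhere on $E$.

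The function $q$ depends continuously on $\theta$ and equals $1$ at $\theta=0$. Suppose that its minimum first reaches zero at some $\theta<L$. At the minimum point $q=q'=0$, so $p=0$. If this point lies in the fjord, where $p'=kp$, then $p$ vanishes on the whole closed fjord, and in particular at $\varphi=0$. In either case (\ref{eq:thetastar}) holds. Hence $q>0$ for all $\theta<\theta_*$. If $\theta_*<L$, then $q$ has a zero at $\theta=\theta_*$.

It remains to exclude $\theta_*<\theta<L$. By (\ref{eq:width}) we may assume that $\theta<\pi/\nu$. Extend the kernel (\ref{eq:K}) periodically. It is continuous, and it is the Green function of (\ref{eq:q}):
\[
\tfrac14|\mu|^2K''+\alpha K'+K=\sum_j\delta(\eta-jL).
\]
Therefore $v=e^{\alpha\nu\eta}K$ satisfies $v''+\nu^2v\ge0$ in the sense of distributions. Let $(\eta_0,\eta_0+l)$ be a bounded maximal interval on which $K>0$. Testing the inequality with $\sin(\pi(\eta-\eta_0)/l)$ on this interval gives $\nu^2\ge\pi^2/l^2$. So every maximal interval of positivity has length at least $\pi/\nu$.

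The integral of $K$ over a period is $1$. Hence $1-q(\varphi)$ is the integral of $K$ over an interval of length $\theta$, and this interval takes all positions as $\varphi$ varies. At $\theta=\theta_*$ there is an interval $J$ with $\int_JK=1$. It meets a maximal interval of positivity, whose length is at least $\pi/\nu$. We can therefore lengthen $J$ to any length $\theta<\pi/\nu$ by adding only points where $K>0$. The integral remains at least $1$, so $q$ is not everywhere positive. This completes the proof.

For $\alpha=0$, condition (\ref{eq:thetastar}) reads $e^{i(\theta+2\varphi)}\sin\theta=e^{iL}\sin L$. The least positive $\theta$ with $|\sin\theta|=|\sin L|$ is the distance from $L$ to $\pi\mathbb Z$. It solves the equation with $\varphi=0$ or $\varphi=\pi/2-\theta$, so it equals $\theta_*$. With $L=\pi\kappa$ and $\theta=\pi\beta$, this reproduces the four ranges $\beta<\kappa$, $\beta<1-\kappa$, $\beta<\kappa-1$ and $\beta<2-\kappa$ listed in \cite{AMZ}.

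\end{document}
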